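# Probe-Independent Tomography of Optical Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matter-wave diffraction is a standard way of finding out which potential an optical lattice produces. It relies, however, on a coherent, weakly interacting condensate and on a single-particle model. Here, we show that neither is needed. The energy and center-of-mass momentum delivered by a few lattice pulses identify the lattice, whatever the statistics, temperature and interactions of the gas. We first obtain an exact two-pulse relation, valid for the unitary Fermi gas and at any pulse area, which gives the geometry of every three-beam lattice. In particular, the absorbed energy initially rises with the delay in a triangular lattice and falls in a honeycomb lattice. Secondly, we prove that for strong pulses and short delays the recoil tends to a limit independent of the gas, at a rate uniform in atom number for a broad class of pair potentials. Our main result is that this limit, recorded for three pulses, determines every planar periodic optical lattice up to a translation, with no assumption of symmetry or genericity.

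## I. Introduction

Optical lattices of tunable geometry allow one apparatus to simulate many different systems, provided that the potential seen by the atoms is known. Its Fourier amplitudes are readily obtained from Kapitza-Dirac diffraction of a Bose-Einstein condensate (BEC) [1]. The Fourier phases, which set the geometry, are harder to reach. An instantaneous pulse produces the same pattern for $V(r)$ and $-V(-r)$, and this transformation exchanges the triangular and honeycomb lattices.

Jin *et al.* [2] removed this ambiguity on their $^6$Li platform with pulses lasting at least about one trap period. They converted their unitary Fermi gas into a weakly interacting molecular BEC and fitted the diffraction dynamics to a single-particle model with a relaxation parameter. Related experiments have detected inversion asymmetry [3,4], measured the geometry phase of three-beam lattices [5] and, more recently, resolved dual lattices with strong pulses [6].

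These methods share two restrictions. They need resolved diffraction peaks, whose contrast and dynamics are altered by strong interactions [7]. They also compare the data with a small family of candidate potentials. Methods that tolerate interactions or use fermions exist for the lattice depth [8,9]. To our knowledge, none has been shown to determine a general lattice with an arbitrary gas.

Here, we lift both restrictions for planar lattices by using two quantities that collisions conserve: the total energy and the total momentum. We show that two pulses suffice for the three-beam lattices of Refs. [2–6], and that three pulses suffice for every periodic lattice. The work is theoretical, and all proofs are given in the appendices.

Several ingredients have precedents. The density expansion in Result 1 is a time-domain counterpart of the second-order $f$-sum rule of Bradlyn and Abbamonte [10]; we establish it at finite pulse area in a form that covers zero-range forces. The pulse sequences resemble plasma and grating echoes [11,12], and we expand them in Fourier paths as for kicked maps [13]. The uniform estimate uses the modulated-energy method [14]. The last step of Result 5 is the classical fact that correlations of all orders fix a function up to translation [15].

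## II. Overview of the protocol

### A. Pulse sequence and observables

We consider $N$ atoms of mass $M$ in three dimensions, released from their trap, and set $\hbar=M=1$. The lattice is spin independent and depends only on $(x,y)$:

$$V(r)=\sum_{G\neq0}V_G\,e^{iG\cdot r}.$$

It is either real analytic and periodic, or a finite sum of plane waves. For a function $f$ we write

$$\rho_f=\sum_i f(r_i),\qquad J_f=\frac12\sum_i\big[p_i\cdot\nabla f(r_i)+\nabla f(r_i)\cdot p_i\big].$$

The gas receives $n$ instantaneous pulses at times $\epsilon t_1<\dots<\epsilon t_n$. Pulse $j$ multiplies the wave function by

$$\exp(-i\theta_j\rho_{V_j}/\epsilon),\qquad V_j(r)=V(r+s+wt_j).\tag{1}$$

Here $\theta_j$ sets the pulse area and $w/\epsilon$ is the velocity of the cloud relative to the lattice. Small $\epsilon$ means strong pulses and short delays.

The offset $s$ locates the lattice relative to the cloud. We average over it and denote this average by an overline. For a function of position, the overline is thus the mean over a unit cell, or over the torus of phases if $V$ is quasiperiodic. The average has no effect on a homogeneous gas.

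We use the absorbed energy per atom $E$ and the recoil per atom $P$. Only the pulses change the total momentum, so

$$\epsilon P=-\frac1N\sum_j\theta_j\,\overline{\langle\rho_{\nabla V_j}\rangle_j},\tag{2}$$

where $\langle\cdot\rangle_j$ is taken at pulse $j$. Both quantities can be read out long after the sequence, with the interactions left on.

### B. The probe gas

The atoms may be bosons or fermions, in a pure or mixed state. Between pulses they evolve under a self-adjoint, translation-invariant Hamiltonian $H$, with kinetic energy $T$. We use two properties.

**(L) Locality.** Let $\delta>0$. On wave functions in the Sobolev space $H^2$ that vanish whenever two atoms are closer than $\delta$, one has $H=T+W$. The multiplication operator $W$ is bounded on the region where all distances exceed $\delta$.

**(G) Gauge covariance.** For smooth bounded $f$ with bounded derivatives, $e^{i\rho_f}$ preserves the domain of $H$, and on this domain

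$$e^{-i\rho_f}He^{i\rho_f}=H+J_f+\tfrac12\rho_{|\nabla f|^2}.\tag{3}$$

Both hold for bounded pair potentials. Property (L) says nothing about coinciding atoms, so it also holds for every self-adjoint realization of zero-range interactions, including unitarity.

For such interactions, (G) expresses the invariance of the Bethe-Peierls boundary condition [16]. The factor $e^{i\rho_f}$ is even in the separation of each pair, so it leaves the scattering length unchanged. We take (G) as part of the definition of the model, as in the usual $f$-sum rule, and need it only for Result 1.

## III. Interacting Gases under Short Pulses

We start with a statement at finite pulse area, for which we set $\epsilon=1$. Let $f$ be a finite Fourier sum, shifted by the same offset as the lattice. We denote by $F_f(\tau)$ the value of $\overline{\langle\rho_f\rangle}/N$ a time $\tau$ after the first pulse.

**Result 1 (two-pulse sum rule).** *Assume (G), and let $V$ be a finite Fourier sum. Let the initial state be inversion symmetric, with $\langle H^2\rangle<\infty$. Then*

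$$F_f(\tau)=\overline f-\theta_1\tau\,\overline{\nabla f\cdot\nabla V}+\frac{\theta_1^2\tau^2}{2}\,\overline{\nabla V\cdot(\nabla^2f)\nabla V}+o(\tau^2),\tag{4}$$

*where $\nabla^2$ denotes the Hessian. Two pulses separated by $\tau$, with $w=0$, deposit the energy*

$$E(\tau)=\frac{(\theta_1+\theta_2)^2}{2}\,\overline{|\nabla V|^2}-\theta_1\theta_2(\theta_1+\theta_2)\,\tau\,\overline{\nabla V\cdot(\nabla^2V)\nabla V}+o(\tau).\tag{5}$$

The proof is in Appendix A. The gas enters only through the remainders, and the slope in Eq. (5) is odd in $V$.

General lattices require information beyond this order, which we obtain by letting $\epsilon\to0$. Consider a classical particle that starts at rest, $p_0=0$, and follows

$$p_j=p_{j-1}-\theta_j\nabla V(r_j+wt_j),\qquad r_{j+1}=r_j+(t_{j+1}-t_j)p_j.\tag{6}$$

We call $R=\overline{p_n}$ its final momentum averaged over the starting point.

**Result 2 (ballistic limit).** *Assume (L). For every $N$, every initial state and every pulse sequence, $\epsilon P\to R$ as $\epsilon\to0$. The last pulse contributes to $R$ the term*

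$$R^{(n)}=-i\theta_n\sum_{K_1+\dots+K_n=0}K_nV_{K_n}\,e^{iw\cdot\sum_jt_jK_j}\prod_{j<n}B_{K_j}(\xi_j),\tag{7}$$

*where*

$$B_K(\xi)=\overline{e^{-iK\cdot r-i\xi\cdot\nabla V(r)}},\qquad \xi_j=\theta_j\sum_{i>j}(t_i-t_j)K_i.$$

This holds even when classical trajectories cross in the plane. The lattice exerts no vertical force, so atoms at different heights do not meet during a short sequence (Appendix B).

Result 2 is stated at fixed $N$. For a bound that survives in large systems, take $W=\sum_{i<j}u(r_{ij})$, with $u$ smooth and bounded together with its derivatives. Suppose that in every configuration

$$\sum_{i<j}|r_{ij}|\,|\nabla u(r_{ij})|\le\Gamma\,(W+e_0N)\tag{8}$$

for some constants $\Gamma\ge2$ and $e_0\ge0$. Two classes of potentials satisfy this condition:

- The repulsions $u=g(r^2+r_0^2)^{-k/2}$ satisfy it with $e_0=0$ and $\Gamma=\max(2,k)$, whatever $g,r_0>0$.
- So does any smooth, compactly supported potential that is superstable [17], meaning that $W+e_0N\ge c\sum_\Delta n_\Delta^2$ for some $c>0$, with $n_\Delta$ the occupations of unit cubes. The left side of Eq. (8) is then at most a multiple of $\sum_\Delta n_\Delta^2$. Such potentials may have attractive wells.

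**Result 3 (uniform error bound).** *Assume Eq. (8), and let $V$ be periodic. Suppose that the classical map from initial to current position has a nonvanishing Jacobian throughout the sequence, as it does for small enough $\theta_j$. Then, for every $\epsilon>0$,*

$$|\epsilon P-R|\le C\epsilon\sqrt{1+e_0+\langle H\rangle/N},\tag{9}$$

*where $\langle H\rangle$ is the initial energy and $C$ depends only on $V$, $\Gamma$, $w$ and the $\theta_j,t_j$.*

## IV. Optical Lattices

We first apply these results to three-beam lattices,

$$V(r)=2\sum_{j=1}^3v_j\cos(b_j\cdot r+\phi_j),\qquad b_1+b_2+b_3=0,$$

with $v_j>0$ and non-collinear $b_j$. Up to a translation, such a lattice is fixed by the $v_j$ and the geometry phase $\Phi=\phi_1+\phi_2+\phi_3$ [5]. The triangular lattice has $\Phi=\pi$ and the honeycomb lattice has $\Phi=0$.

The three products $(b_j\cdot b_k)(b_j\cdot b_l)$, with $j,k,l$ distinct, add up to $|b_1\times b_2|^2$. Equation (5) therefore gives

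$$\frac{dE}{d\tau}\Big|_{\tau=0}=-4\,\theta_1\theta_2(\theta_1+\theta_2)\,|b_1\times b_2|^2\,v_1v_2v_3\cos\Phi.\tag{10}$$

For balanced beams at $120^\circ$ and two equal pulses, this becomes, in ordinary units,

$$\frac{E(\tau)}{E(0)}=1-\frac{\Omega\theta\,E_{\rm L}\tau}{2\hbar}+o(\tau).\tag{11}$$

Here $E_{\rm L}=\hbar^2|b_j|^2/2M$, $\theta$ is the effective pulse duration, and $\Omega$ is the two-photon Rabi frequency of Ref. [2], negative for the triangular lattice and positive for the honeycomb lattice. The sign of one slope thus separates the two geometries. It can be measured on the unitary gas itself, at rest, and involves no fit to a dynamical model.

The recoil gives the whole of $\Phi$. If the second pulse is displaced by $d=w\tau$, Eq. (2) reads

$$\epsilon P=2\theta_2\sum_jb_j\,{\rm Im}\big(e^{ib_j\cdot d}Z_j\big),$$

where $Z_j$ is $V_{b_j}$ times the mean value of $e^{ib_j\cdot(r+s)}$ just before that pulse. Scanning $d$ yields each $Z_j$. At $\epsilon=1$, Eq. (4) gives

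$$Z_1=-\theta_1\tau|b_1|^2v_1^2+\theta_1^2\tau^2(b_1\cdot b_2)(b_1\cdot b_3)\,v_1v_2v_3\,e^{i\Phi}+o(\tau^2),\tag{12}$$

and cyclically. The linear terms fix the $v_j$. At least one quadratic term is nonzero, and it fixes $\Phi$.

In the ballistic limit, the Jacobi-Anger expansion of Eq. (7) gives the full curve in terms of Bessel functions:

$$Z_1=v_1\sum_{m\in\mathbb Z}J_{m-1}(x_1)J_m(x_2)J_m(x_3)\,e^{im\Phi},\qquad x_k=2\theta_1\tau\,v_k\,b_1\cdot b_k.\tag{13}$$

For balanced beams at $120^\circ$ and $x_1=2$, tabulated values give $Z_1\simeq-0.44\,v_1$ for the triangular lattice and $-0.22\,v_1$ for the honeycomb lattice. The two signals differ by a factor of two.

We now drop all prior knowledge of the potential, including its periods and its number of Fourier components. Let $\tau_1=t_2-t_1$ and $\tau_2=t_3-t_2$.

**Result 4 (three pulses determine the lattice).** *Let $V$ and $\tilde V$ be real-analytic periodic potentials in the plane, with zero mean. Suppose that their three-pulse recoils $R$ coincide on a nonempty open set of parameters $(\theta_1,\theta_2,\theta_3,\tau_1,\tau_2,w)$. Then $\tilde V$ is a translate of $V$.*

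The proof is in Appendix C. In essence, the first pulse labels atoms by the force they receive, and the next two read out the lattice as seen from the points that carry a given label.

Every periodic lattice made of finitely many plane waves is analytic, so superlattices and kagome lattices are included. The open set may be chosen among weak pulses, where Result 3 applies. Together with Result 2, this shows that two inequivalent lattices give different recoils for suitable parameters and small enough $\epsilon$, even if they are probed with different gases.

With more pulses the inversion becomes explicit and extends to quasicrystals. Since $B_K(\xi)=\delta_{K,0}+(\xi\cdot K)V_K+O(\xi^2)$, the coefficient of $\theta_1\cdots\theta_n$ in $R$ is

$$-i\sum_{K_1+\dots+K_n=0}K_n\,e^{iw\cdot\sum_jt_jK_j}\prod_{j=1}^nV_{K_j}\prod_{j<n}\Big[K_j\cdot\sum_{i>j}(t_i-t_j)K_i\Big].\tag{14}$$

**Result 5 (explicit inversion).** *Let $V$ be any finite sum of plane waves in the plane. The coefficients (14), for $n\ge2$, yield every product $V_{K_1}\cdots V_{K_m}$ with $K_1+\dots+K_m=0$. They determine $V$ up to a translation and, if $V$ is quasiperiodic, a phason shift.*

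## V. Conclusions

We have shown that identifying an optical lattice does not require a coherent or weakly interacting probe. Two pulses give the geometry of any three-beam lattice through relations that are exact at short delay. Three pulses determine any planar periodic lattice in the ballistic limit. On a platform such as that of Ref. [2], the unitary gas could therefore calibrate the lattice in which it is to be studied.

The results have limits. We treat the pulses as instantaneous. For atoms in the lattice of Ref. [2], $\hbar/E_{\rm L}\simeq1.9\,\mu$s, so the ballistic regime calls for sub-microsecond delays and for pulses shorter than those used there. For zero-range forces, we have not bounded the remainders uniformly in $N$. Result 4 concerns ideal data and includes no estimate of the sensitivity to noise. Whether two pulses already determine every planar periodic lattice remains open.

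## Appendix A: Two-Pulse Sum Rule

We treat a mixed state through a purification $\psi$. For $\psi$ in the domain of $H$, the symbol $\langle i[A,B]\rangle$ stands for $i\langle A\psi,B\psi\rangle+{\rm c.c.}$, so no second-order commutator has to exist as an operator.

By Eq. (3) and the closed graph theorem, $J_f$ is symmetric on the domain of $H$ and $\|J_f\psi\|\le C_f(\|H\psi\|+\|\psi\|)$. We also have

$$e^{-i\rho_g}J_fe^{i\rho_g}=J_f+\rho_{\nabla f\cdot\nabla g}.\tag{A1}$$

Equation (3) implies

$$\langle H\psi,e^{i\lambda\rho_g}\psi\rangle=\big\langle e^{-i\lambda\rho_g}\psi,\big(H+\lambda J_g+\tfrac12\lambda^2\rho_{|\nabla g|^2}\big)\psi\big\rangle.$$

Differentiating this identity at $\lambda=0$, and doing the same with Eq. (A1), gives

$$\langle i[H,\rho_g]\rangle=\langle J_g\rangle,\qquad\langle i[J_f,\rho_g]\rangle=\langle\rho_{\nabla f\cdot\nabla g}\rangle.\tag{A2}$$

Let $\Psi=e^{-i\theta_1\rho_V}\psi$ be the state after the first pulse. By Eq. (A2), $F_f'(\tau)=\overline{\langle J_f\rangle}/N$. The offset average removes every term linear in $\nabla f$ alone. Equation (A1) then gives $F_f'(0)=-\theta_1\overline{\nabla f\cdot\nabla V}$.

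To differentiate once more, set $\chi=(e^{-iH\tau}-1)\Psi$. The change in $\langle J_f\rangle$ is

$$2\,{\rm Re}\langle\chi,J_f\Psi\rangle+\langle\chi,J_f\chi\rangle.$$

As $\tau\to0$, we have $\chi/\tau\to-iH\Psi$ and $H\chi\to0$. Hence $J_f\chi\to0$, and the last term is $o(\tau)$. The difference quotients are bounded uniformly in the offset, because the translates of $V$ and $f$ form bounded sets in a finite-dimensional space. We may therefore average, and find

$$NF_f''(0)=\overline{\Big\langle i\Big[H-\theta_1J_V+\tfrac12\theta_1^2\rho_{|\nabla V|^2},\;J_f-\theta_1\rho_{\nabla f\cdot\nabla V}\Big]\Big\rangle_\psi}.$$

The two terms containing $H$ vanish, because averaging replaces $f$ and $\nabla f\cdot\nabla V$ by constants. The two density operators commute. The term with two currents involves

$$\overline{\langle J_V\psi,J_f\psi\rangle}=\sum_GV_G^*f_G\,\|J_{e^{iG\cdot r}}\psi\|^2.$$

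Inversion symmetry makes the norm even in $G$. For real $f$ the sum is then real and does not contribute. Evaluating the two remaining terms with Eq. (A2),

$$F_f''(0)=\theta_1^2\,\overline{\nabla V\cdot\nabla(\nabla f\cdot\nabla V)-\tfrac12\nabla f\cdot\nabla|\nabla V|^2}=\theta_1^2\,\overline{\nabla V\cdot(\nabla^2f)\nabla V}.$$

This proves Eq. (4), together with the corresponding expansion of $F_f'$. Complex $f$ follow by linearity. Finally, Eq. (3) applied to each pulse gives

$$E(\tau)=\tfrac12\theta_1^2\,\overline{|\nabla V|^2}-\theta_2F_V'(\tau)+\tfrac12\theta_2^2F_{|\nabla V|^2}(\tau).$$

Inserting the expansions yields Eq. (5). ∎

## Appendix B: Ballistic Limit

### 1. Removal of the interactions

Let $U$ be the propagator of the sequence up to any given pulse. Let $U_\perp$ be the same propagator with $H$ replaced by the in-plane kinetic energy $T_\perp=T-T_z$.

Take a smooth, compactly supported $\psi$ that vanishes whenever $|z_i-z_j|<\delta$ for some pair. The pulses and $T_\perp$ act only on the coordinates $(x,y)$. They preserve this support condition and commute with $T_z$. By (L), $H-T_\perp$ therefore acts as $T_z+W$ all along the comparison evolution. Duhamel's formula gives

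$$\|(U-U_\perp)\psi\|\le\epsilon\,(t_n-t_1)\big(\|T_z\psi\|+W_\delta\|\psi\|\big),$$

where $W_\delta$ bounds $W$ on that region. The right side does not depend on the pulse areas or on the offset.

Such functions, with $\delta>0$ arbitrary, are dense for either statistics. Thus $U-U_\perp\to0$ strongly. The observables in Eq. (2) are bounded, so their limit can be computed with $U_\perp$, for mixed states as well.

### 2. One-body evolution

Define the unitary one-body operators $D(K,\eta)=\exp[i(K\cdot r+\epsilon\eta\cdot p)]$. In the Heisenberg picture, a flight of duration $\epsilon\tau$ and pulse $j$ act exactly as

$$D(K,\eta)\mapsto D(K,\eta+\tau K),$$

$$D(K,\eta)\mapsto\sum_{K'}g^\epsilon_{K'}\,e^{iK'\cdot(s+wt_j)}D(K+K',\eta).$$

Here $g^\epsilon_{K'}$ are the Fourier coefficients of

$$\exp\Big\{-\frac{i\theta_j}{\epsilon}\Big[V\big(r+\tfrac{\epsilon\eta}2\big)-V\big(r-\tfrac{\epsilon\eta}2\big)\Big]\Big\}.$$

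The exponent tends to $-i\theta_j\eta\cdot\nabla V$ in the Banach algebra of absolutely convergent Fourier series. Hence $g^\epsilon_{K'}\to B_{K'}(\theta_j\eta)$ in $\ell^1$. The limiting rules are those obeyed by the function $e^{i(K\cdot r+\eta\cdot p)}$ under the map (6).

In the initial state, $\langle D(K,\eta)\rangle\to\langle e^{iK\cdot r}\rangle$ by strong continuity of translations. This is the classical value for particles at rest. Since $|\langle D\rangle|\le1$, induction on the number of pulses shows that every $\langle D(K,\eta)\rangle$ tends to its classical value.

We expand $\nabla V_j$ in Fourier series in Eq. (2) and average over $s$. This retains only paths with zero total wave vector, which removes the initial density. We obtain $\epsilon P\to R$. Applying the two rules backward from $D(K_n,0)$ gives Eq. (7). ∎

### 3. Uniform error bound

Let $X_t$ map the initial position to the classical position at time $t$. The difference $X_t-{\rm id}$ is periodic and the Jacobian does not vanish, so $X_t$ is a diffeomorphism.

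The method of characteristics then provides a smooth periodic function $\phi(r,t)$ whose gradient is the classical velocity field. It vanishes before the first pulse, jumps by $-\theta_jV_j$ at pulse $j$, and obeys $\partial_t\phi+\frac12|\nabla\phi|^2=0$ between pulses.

Write the many-body state at time $\epsilon t$ as $e^{i\rho_\phi/\epsilon}a(t)$. The amplitude $a$ is continuous across the pulses and satisfies

$$i\partial_ta=(\epsilon H+J_\phi)\,a.$$

We take smooth initial data. The final bound extends to all states of finite energy by continuity. A direct calculation gives

$$i[H,J_\phi]=\sum_i\Big[p_i\cdot(\nabla^2\phi)(r_i)\,p_i-\tfrac14\Delta^2\phi(r_i)\Big]-\sum_{i<j}\big[\nabla\phi(r_i)-\nabla\phi(r_j)\big]\cdot\nabla u(r_{ij}).$$

Let $\mathcal E=\langle H\rangle_a/N+e_0$. Equation (8) implies $W+e_0N\ge0$, so $\langle T\rangle_a\le N\mathcal E$. Using Eq. (8) again and $\Gamma\ge2$,

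$$\dot{\mathcal E}\le\Gamma\|\nabla^2\phi\|_\infty\,\mathcal E+\tfrac14\|\Delta^2\phi\|_\infty.$$

Grönwall's inequality yields $\mathcal E(t)\le C_1[1+\mathcal E(t_1)]$, with $C_1$ independent of $N$ and $\epsilon$.

Now let $f$ be a component of $\nabla V_j$, and set $f_t=f\circ X_{t_j}\circ X_t^{-1}$. This function obeys $\partial_tf_t+\nabla\phi\cdot\nabla f_t=0$. Therefore

$$\Big|\frac d{dt}\langle\rho_{f_t}\rangle_a\Big|=\epsilon\,|\langle J_{f_t}\rangle_a|\le\epsilon N\,\|\nabla f_t\|_\infty\sqrt{2\mathcal E},$$

by the Cauchy-Schwarz inequality. At $t=t_j$, the quantity $\langle\rho_{f_t}\rangle_a$ is the one that enters Eq. (2). At $t=t_1$, its offset average is $N$ times the classical value. Integrating over time and summing over the pulses proves Eq. (9). ∎

## Appendix C: Inversion of the Recoil

### 1. Fourier data

The recoil $R$ is the cell average of an analytic function, so it is real analytic in all parameters. Equality on an open set extends to all real parameter values. The part of $R$ proportional to $\theta_3$ is $R^{(3)}$.

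Put $K_3=G$ and $K_2=K$ in Eq. (7). The series converges absolutely: $V_G$ decays exponentially, $\sum_K|B_K(\alpha G)|$ grows at most polynomially with $|G|$, and $|B|\le1$.

As a function of $w$, the series has frequencies $(\tau_1+\tau_2)G+\tau_1K$. The wave vectors of $V$ and $\tilde V$ generate a countable group. Outside a countable set of ratios $\tau_2/\tau_1$, distinct pairs $(G,K)$ therefore have distinct frequencies, and we may equate coefficients.

Set $\alpha=\theta_2\tau_2$, $\beta=\theta_1(\tau_1+\tau_2)$ and $\gamma=\theta_1\tau_1$. By continuity, for all real $\alpha,\beta,\gamma$, all $K$ and all $G\ne0$,

$$V_G\,B_K(\alpha G)\,B_{-G-K}(\beta G+\gamma K)=\tilde V_G\,\tilde B_K(\alpha G)\,\tilde B_{-G-K}(\beta G+\gamma K).\tag{C1}$$

Taking $K=0$ and $\alpha=0$, and differentiating at $\beta=0$, gives $|V_G|=|\tilde V_G|$. The two potentials thus have the same set $A$ of wave vectors and are defined on a common torus $\mathbb T$.

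### 2. Non-separable lattices

Suppose that $A$ contains two vectors that are neither parallel nor orthogonal, and call one of them $G$. Let $e$ be a unit vector orthogonal to $G$, and set

$$h=G\cdot\nabla V,\qquad\tilde h=G\cdot\nabla\tilde V.$$

Both chosen vectors occur in the Fourier series of $h$. This has three consequences:

- $\partial_eh$ is not identically zero.
- The group $\Sigma$ of translations of $\mathbb T$ that preserve $h$ is finite.
- $e^{iG\cdot\sigma}=1$ for every $\sigma\in\Sigma$.

If $e\cdot K\ne0$, the vector $\beta G+\gamma K$ ranges over the whole plane. After multiplying Eq. (C1) by $e\cdot K$, we may therefore replace this vector by an arbitrary $\xi$, for every $K$. We multiply further by $e^{iK\cdot d}$, sum over $K$ and divide by $-\alpha$. It follows that

$$V_G\;\overline{e^{iG\cdot r}\,\partial_eh(r+d)\;e^{-i\xi\cdot\nabla V(r)-i\alpha h(r+d)}}\tag{C2}$$

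is the same for $V$ and $\tilde V$, for all $\xi$, $\alpha$ and $d$.

At fixed $d$, expression (C2) is the Fourier transform of a finite complex measure in the variables $(\nabla V(r),h(r+d))\in\mathbb R^3$. The two measures must coincide.

Let $p$ be a regular value of both $\nabla V$ and $\nabla\tilde V$, so that its preimages in $\mathbb T$ are finite sets. We test the measures against an approximate delta function at $p$, times a continuous function $F$ of the third variable. In the limit,

$$\sum_{\nabla V(r)=p}\frac{V_G\,e^{iG\cdot r}}{|\det\nabla^2V(r)|}\,\partial_eh(r+d)\,F\big(h(r+d)\big)=\sum_{\nabla\tilde V(\tilde r)=p}\frac{\tilde V_G\,e^{iG\cdot\tilde r}}{|\det\nabla^2\tilde V(\tilde r)|}\,\partial_e\tilde h(\tilde r+d)\,F\big(\tilde h(\tilde r+d)\big).\tag{C3}$$

Fix $r_0$ with $\nabla V(r_0)=p$. We claim that some $\tilde r$ on the right satisfies $\tilde h(\tilde r+\cdot)=h(r_0+\cdot)$ identically.

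Suppose not. Equation (C3) involves finitely many analytic functions $h(r+\cdot)$ and $\tilde h(\tilde r+\cdot)$. We can thus choose $d$ such that $\partial_eh(r_0+d)\ne0$, and such that each function not identical to $h(r_0+\cdot)$ differs from it at $d$. Choose $F$ equal to one at $h(r_0+d)$ and zero at all the other values.

The right side of Eq. (C3) then vanishes. On the left, only points with $r-r_0\in\Sigma$ remain. They share the same factors $e^{iG\cdot r}$ and $\partial_eh(r+d)$, and their weights are positive. The left side is nonzero, a contradiction. This proves the claim.

Now define

$$\mathcal S=\{\sigma\in\mathbb T:\ \tilde h(\cdot+\sigma)=h\}.$$

Any two elements of $\mathcal S$ differ by an element of $\Sigma$, so $\mathcal S$ is finite. The claim provides $\sigma=\tilde r-r_0\in\mathcal S$ with $\nabla\tilde V(r_0+\sigma)=\nabla V(r_0)$. Hence the analytic function

$$\prod_{\sigma\in\mathcal S}\big|\nabla\tilde V(r+\sigma)-\nabla V(r)\big|^2\tag{C4}$$

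vanishes at every $r$ for which $\nabla V(r)$ is a common regular value.

These points form a nonempty open set. Indeed, the common regular values form an open set of full measure, by compactness and Sard's theorem. It remains to check that the image of $\nabla V$ has interior points, which holds unless $\det\nabla^2V\equiv0$. In that case the graph of $V$ would be a complete flat surface in $\mathbb R^3$, and every such surface is a cylinder [18]. Being bounded, $V$ would be constant along one direction, which contradicts the choice of $G$.

The product (C4) thus vanishes identically, and by analyticity so does one of its factors. Both potentials have zero mean, so $\tilde V(\cdot+\sigma)=V$.

### 3. Separable lattices

Otherwise, any two vectors of $A$ are parallel or orthogonal. In suitable axes, $V=V^x(x)+V^y(y)$, and likewise for $\tilde V$.

If $V^x\ne0$, take $G\in A$ and $K$ along the $x$ axis. Equation (C1) then involves only $V^x$ and $\tilde V^x$, and $\beta G$ already ranges over that axis. We repeat the argument above on a circle, omitting the factors $e\cdot K$ and $\partial_eh$. The group $\Sigma$ is finite because $h$ is not constant, and the second derivative of $V^x$ is not identically zero. Hence $\tilde V^x$ is a translate of $V^x$.

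The same holds along $y$, and the two shifts combine into one translation of the plane. This completes the proof of Result 4. ∎

### 4. Explicit inversion

For generic times, distinct lists $(K_1,\dots,K_n)$ have distinct frequencies in Eq. (14). Fourier analysis in $w$ therefore isolates each term. The last product in Eq. (14) is a nonzero polynomial in the times whenever each $K_j$ with $j<n$ is non-orthogonal to some later vector. For such a list, $\prod_jV_{K_j}$ follows by division.

Consider any list of nonzero vectors with zero sum, and join two entries if they are not orthogonal. The sums over the connected components of this graph are mutually orthogonal and add up to zero, so each vanishes. Within a component, order the entries by decreasing graph distance from a chosen root. This order satisfies the condition above. The product over each component is thus known, and so is the product over the whole list.

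In particular, the lists $(K,-K)$ give every $|V_K|$. If $V$ and $\tilde V$ have the same data, the ratios $\mu(K)=\tilde V_K/V_K$ have unit modulus, and their product over any zero-sum list equals one. Hence $\mu$ extends to a character of the group generated by the wave vectors. Such a character is a translation in the periodic case, and a translation combined with a phason shift in the quasiperiodic case. This proves Result 5. ∎
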